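\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dr}{\partial}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\hess}{\mathrm{Hess}}
\newcommand{\pg}{\paragraph}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}

\newenvironment{thn}[1]{\vskip 0.2cm \noindent{\bf Theorem #1.} \it}{\rm
\vspace{0.2cm}}

\begin{document}

\title{Light-like polytopes and isometric immersions of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Moore conjectured that the hyperbolic space $H^n$ has no isometric immersion
in $\R^{2n-1}$. We prove this, in all dimensions, under a hypothesis which
bears on only $n$ curves: along one line of curvature of each family, the
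tangent and the normalized curvature vector have small oscillation at some
scale. Nothing is assumed away from those curves, and the second fundamental
form may grow at any rate. The conjecture without this hypothesis is not
proved.

The proof deforms the immersion into a space-like submanifold of a space of
signature $(n,n)$. Completeness gives a positivity property, which traps this
submanifold in the cone over a light-like polytope, and a maximum principle
shows that this cannot happen. The last argument also gives a polyhedral
analog of the conjecture, for which no hypothesis on oscillation is needed.
\bigskip

\begin{center} {\bf R\'esum\'e} \end{center}
Moore a conjectur\'e que $H^n$ n'admet pas d'immersion isom\'etrique dans
$\R^{2n-1}$. Nous le d\'emontrons en toute dimension, sous une hypoth\`ese de
petite oscillation qui ne porte que sur $n$ lignes de courbure; le cas
g\'en\'eral n'est pas r\'esolu ici. La preuve d\'eforme l'immersion en une
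sous-vari\'et\'e de type espace, qu'une propri\'et\'e de positivit\'e enferme
dans le c\^one sur un polytope de type lumi\`ere. Nous obtenons aussi un
analogue poly\'edral de la conjecture, sans hypoth\`ese d'oscillation.
\end{abstract}

\tableofcontents

\section{Introduction}

\pg{Lines of curvature.}

Let $(H^n,g)$ be the hyperbolic space of curvature $-1$, with $n\geq 2$. All
immersions considered here are smooth. Small open subsets of $H^n$ can be
immersed isometrically in $\R^{2n-1}$, and in no Euclidean space of lower
dimension \cite{cartan}. In this critical dimension, isometric immersions have
the following structure (see also \cite[Chapter 5]{DT}).

\begin{thm}[Cartan \cite{cartan}, Moore \cite{moore}] \label{tm:CM}
Let $f:H^n\rightarrow\R^{2n-1}$ be an isometric immersion, with second
fundamental form $\II$. Its normal bundle is flat, and there is a smooth
orthonormal frame $(e_1,\cdots,e_n)$ on $H^n$ such that $\II(e_i,e_j)=0$ for
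$i\neq j$. Set
$$ \eta_i:=\II(e_i,e_i)~,\qquad x_i:=(1+|\eta_i|^2)^{-1/2}~. $$
There is a diffeomorphism $u=(u_1,\cdots,u_n):H^n\rightarrow\R^n$ whose
coordinate vector fields are $\dr_i=x_ie_i$.
\end{thm}

The integral curves of $\dr_i$ are the {\it lines of curvature of the $i$-th
family}. We always parametrize them by $u_i$, which is the arclength for the
sum of the first and third fundamental forms. We identify the normal spaces
with $\R^{n-1}$ by parallel transport, and we call
$$ \nu_i:=x_i\,(1,\eta_i)\in\R\times\R^{n-1}=\R^n $$
the {\it normalized curvature vector}. It is a unit vector.

\pg{Moore's conjecture.}

Hilbert \cite{hilbert} proved that $f$ does not exist when $n=2$, and Moore
\cite{moore} conjectured that it does not exist for any $n$. Hilbert's argument
bounds the area of the quadrilaterals formed by asymptotic lines, and no
substitute for this bound is known for $n\geq 3$.

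The corresponding statement is known for complete hyperbolic manifolds which
are not simply connected; this is due to Nikolayevsky \cite{niko}, after work of
Xavier \cite{xavier} and Pedit \cite{pedit}. For $H^n$ itself, Dajczer, Onti and
Vlachos \cite{DOV} showed that $\II$ would have to grow exponentially. On the
other hand, Guimar\~aes \cite{guimaraes} has recently constructed isometric
immersions of $H^n$ in $\R^{2n}$, so that $2n-1$ is the only dimension left.

\pg{A non-existence theorem.}

We will use a condition which concerns a single line of curvature. Along such a
line, we compare tangent vectors by the parallel transport of $H^n$.

\begin{df} \label{df:tame}
A line of curvature of the $i$-th family is {\bf tame} if there exists $r>0$
such that, along this line,
$$ |e_i(s)-e_i(s')|\leq \frac1{100}\quad\mbox{and}\quad
|\nu_i(s)-\nu_i(s')|\leq \frac1{100}\qquad\mbox{whenever } |s-s'|\leq r~. $$
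\end{df}

The number $r$ can be as small as one wishes, so the line is tame as soon as
$e_i$ and $\nu_i$ are uniformly continuous along it. The definition involves
no bound on $\eta_i$ and no bound on any derivative.

\begin{thn}{A}
Let $n\geq 2$. There is no isometric immersion of $H^n$ in $\R^{2n-1}$ for
which each of the $n$ families of lines of curvature contains a tame line.
\end{thn}

In the coordinates $u$, the Gauss and Codazzi equations become the generalized
sine-Gordon system of Tenenblat and Terng \cite{TT}, which is usually written
with the rotation coefficients $\beta_{ij}:=\dr_ix_j/x_i$, $i\neq j$. Theorem A
shows that a solution coming from an immersion of $H^n$ would already have to
behave badly on the coordinate axes.

\begin{cor} \label{cr:axes}
There is no isometric immersion of $H^n$ in $\R^{2n-1}$ whose rotation
coefficients are bounded on the $n$ coordinate axes. The same holds if they are
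only bounded in $L^p$ on the unit intervals of those axes, for some $p>1$.
\end{cor}

\pg{Space-like deformations.}

For each $\kappa\geq 1$, the immersion $f$ determines a vector space $V$ with a
bilinear form $\langle\cdot,\cdot\rangle$ of signature $(n,n)$, and a map
$F_\kappa:H^n\rightarrow V$ such that
$$ \langle F_\kappa,F_\kappa\rangle=-1~,\qquad
\langle dF_\kappa,dF_\kappa\rangle=\kappa^2g~. $$
So $F_\kappa$ is a complete space-like submanifold of a pseudo-hyperbolic space,
which is the anti-de Sitter space when $n=2$. It is totally geodesic for
$\kappa=1$. The construction is given in section 3. In section 4 we check that
completeness implies a positivity property:
$$ -\langle F_\kappa(p),F_\kappa(q)\rangle\geq\cosh(\kappa\, d(p,q))~. $$

\pg{Light-like polytopes.}

We call {\it crown} a basis $(v_1^+,v_1^-,\cdots,v_n^+,v_n^-)$ of $V$ such that
$\langle v_i^+,v_i^-\rangle=-1$ for each $i$, while all the other scalar
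products, including the squares, vanish. Its elements are the vertices of a
cross-polytope with totally isotropic faces. For $n=2$ this is a light-like
quadrilateral in the boundary of the anti-de Sitter space. The {\it cone} of a
crown is the set of non-negative combinations of its elements. The next
statement holds for any isometric immersion, tame or not.

\begin{thn}{B}
Let $f:H^n\rightarrow\R^{2n-1}$ be an isometric immersion, and let
$\kappa\geq 1$. Then $F_\kappa(H^n)$ is not contained in the cone of a crown.
\end{thn}

Theorem B is proved in section 5. Theorem A follows from it because, when
$\kappa$ is large, the $2n$ ends of $n$ tame lines define a crown whose cone
contains $F_\kappa(H^n)$. This is done in section 6. The positivity property is
what carries the information from the $n$ lines to the whole submanifold.

\pg{Polyhedral nets.}

The vector fields $\pm\dr_1\pm\cdots\pm\dr_n$ have unit length, so that they
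form a Chebyshev net. This notion has a polyhedral counterpart, classical when
$n=2$ (see e.g. \cite{BP}). Let $\Lambda\subset\Z^n$ be the set of points whose
coordinates all have the same parity. Two points of $\Lambda$ are {\it
neighbors} if they differ by $(\pm1,\cdots,\pm1)$. A {\it polyhedral Chebyshev
net} with edge length $l>0$ is a map $P:\Lambda\rightarrow H^n$ which sends
neighbors to points at distance $l$. We say that it is {\it unfolded} if each
vertex lies in the convex hull of its neighbors; this plays the role of the
condition $x_i>0$. For instance, a tiling by rhombi, four at each vertex, is
unfolded.

\begin{thn}{C}
An unfolded polyhedral Chebyshev net in $H^n$, with edge length $l$, has at most
$$ \left(1+\frac{l}{\log\cosh l}\right)^n $$
accumulation points on the sphere at infinity. In particular it misses a
half-space.
\end{thn}

The proof is short, and we give it first since it is the model for that of
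Theorem B.

\pg{Origin of the arguments.}

Our starting point is Schlenker's paper \cite{schlenker}, where rigidity
theorems for polyhedral surfaces, among them negatively curved space-like
surfaces in the Minkowski space, are deduced from the sign of the scalar
products of one vector with all the vertices of a polygon. A sign condition of
the same kind is central here, although no result of \cite{schlenker} is used.

Several tools are borrowed. The one-parameter family of flat connections goes
back to \cite{TT} and to Ferus and Pedit \cite{FP}, and its pseudo-Riemannian
real forms were studied by Brander \cite{brander}. The fact that complete
space-like submanifolds are graphs is standard, see e.g. \cite{CTT,SST}, and the
word ``crown'' comes from Barbot \cite{barbot}. Counting disjoint half-spaces
with a maximum principle is in the tradition of the Denjoy--Carleman--Ahlfors
theorem; Li and Wang \cite{LW} proved in this spirit that certain harmonic maps
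have their image in the convex hull of finitely many ideal points. Lemma
\ref{lm:cones} is a form of the roughness of exponential dichotomies
\cite{coppel}. Apart from Theorem \ref{tm:CM}, what we need from those sources
is proved below.

\pg{Notations.}

We write $d$ for the distance of $H^n$, $\nabla$ for its Levi-Civita connection,
$w\cdot w'$ for the scalar product of $\R^n$, and $|\cdot|_\infty$ for the sup
norm. Each open half-space of $H^n$ is of the form $\{h>0\}$, where $h$ is the
$\sinh$ of the signed distance to its boundary. In the hyperboloid model $h$ is
the restriction of a linear form, so that $\hess(h)=h\,g$. If two half-spaces
$\{h>0\}$ and $\{h'>0\}$ are disjoint, and contain $p$ and $p'$ respectively,
then the segment $[p,p']$ meets both boundaries, and
\begin{equation} \label{eq:separation}
d(p,p')\geq \log h(p)+\log h'(p')~.
\end{equation}

\section{Polyhedral nets}

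\pg{Linear functions on a net.}

Let $P$ be an unfolded net with edge length $l$, seen in the hyperboloid model,
and let $a\in\Lambda$. There are weights $\lambda_b\geq0$ on the neighbors $b$
of $a$, with sum $1$, such that $\sum_b\lambda_bP(b)$ is a multiple of $P(a)$.
The Minkowski product with $P(a)$ gives the factor:
$$ \sum_b\lambda_bP(b)=\cosh(l)\,P(a)~. $$
Therefore, for any half-space $\{h>0\}$ containing $P(a)$, there is a neighbor
$b$ of $a$ with
\begin{equation} \label{eq:step}
h(P(b))\geq\cosh(l)\,h(P(a))~.
\end{equation}

\pg{Proof of Theorem C.}

Suppose that $P(\Lambda)$ has $N$ distinct accumulation points at infinity.
There are then $N$ pairwise disjoint half-spaces $\{h_k>0\}$, each containing a
vertex $P(a_k)$. Let $R$ be a large integer; we write $O(1)$ for terms bounded
independently of $R$. Applying (\ref{eq:step}) $R$ times, we find points
$b_1,\cdots,b_N\in\Lambda$ such that
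$$ |b_k|_\infty\leq R+O(1)~,\qquad \log h_k(P(b_k))\geq R\log\cosh l-O(1)~. $$
Two points $b,b'$ of $\Lambda$ are joined by a path with $|b-b'|_\infty$ edges,
so $d(P(b),P(b'))\leq l\,|b-b'|_\infty$. With $\tau:=(\log\cosh l)/l$, it follows
from (\ref{eq:separation}) that
$$ |b_j-b_k|_\infty\geq 2\tau R-O(1)\qquad (j\neq k)~. $$
So there are $N$ disjoint cubes of side $2\tau R-O(1)$, centered at the $b_k$,
inside a cube of side $2(1+\tau)R+O(1)$. Comparing volumes and letting
$R\rightarrow\infty$ yields $N\leq(1+1/\tau)^n$. \qed

\section{Space-like deformations of an immersion}

From now on $f:H^n\rightarrow\R^{2n-1}$ is an isometric immersion.

\pg{The extended second fundamental form.}

The Gauss equation says that $\eta_i\cdot\eta_j=-1$ for $i\neq j$. So
$(\nu_1,\cdots,\nu_n)$ is, at each point, an orthonormal basis of $\R^n$. Let
$\nu_0:=(1,0)\in\R\times\R^{n-1}$. Since $\nu_0\cdot\nu_i=x_i$,
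\begin{equation} \label{eq:nu0}
\sum_{i=1}^n x_i\nu_i=\nu_0~,\qquad \sum_{i=1}^n x_i^2=1~.
\end{equation}
For $X\in T_pH^n$, define $B(X):T_pH^n\rightarrow\R^n$ by
$B(X)Y:=(g(X,Y),\II(X,Y))$. Then
\begin{equation} \label{eq:B}
B(\dr_i)Y=g(e_i,Y)\,\nu_i~,\qquad B(X)^*\nu_0=X~,
\end{equation}
and the Codazzi equation reads $d^\nabla B=0$.

\pg{A flat connection.}

Fix $\kappa\geq1$. Let $S$ be the symmetric endomorphism of $\R^n$ equal to
$\kappa$ on $\R\nu_0$ and to $\sqrt{\kappa^2-1}$ on $\nu_0^\perp$, and let
$B_\kappa:=SB$. We consider the bundle $TH^n\oplus\R^n$, with the bilinear form
$$ \langle(Y,w),(Y',w')\rangle:=g(Y,Y')-w\cdot w' $$
and the connection
$$ D_X(Y,w):=\big(\nabla_XY+B_\kappa(X)^*w,\ dw(X)+B_\kappa(X)Y\big)~. $$
It follows from the definitions that $D$ preserves $\langle\cdot,\cdot\rangle$.

\begin{lemma}
The connection $D$ is flat.
\end{lemma}

\begin{proof}
We evaluate the curvature on $X=\dr_i$ and $Z=\dr_j$, with $i\neq j$. Its
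off-diagonal blocks vanish because $d^\nabla B=0$. By (\ref{eq:B}), we have
$B(X)B(Z)^*=0$ and $B(X)^*B(Z)=0$. The first identity shows that the block
acting on $\R^n$, which is
$B_\kappa(X)B_\kappa(Z)^*-B_\kappa(Z)B_\kappa(X)^*$, is zero. Since
$S^2w=(\kappa^2-1)w+(w\cdot\nu_0)\nu_0$, the second identity gives
$B_\kappa(X)^*B_\kappa(Z)Y=g(Z,Y)X$. So the block acting on $TH^n$ is
$$ Y\mapsto R^\nabla(X,Z)Y+g(Z,Y)X-g(X,Y)Z~, $$
which vanishes because $g$ has curvature $-1$.
\end{proof}

Let $V$ be the space of parallel sections of $D$. Evaluation at any point
identifies it with the fiber, so it carries a form of signature $(n,n)$. Each
$p\in H^n$ also defines a Euclidean norm on $V$: if $y=(Y,w)$, we set
$|y|_p^2:=|Y(p)|^2+|w(p)|^2$. Clearly
$|\langle y,y'\rangle|\leq|y|_p|y'|_p$.

\begin{lemma} \label{lm:lipschitz}
For all $y\in V$ and $p,q\in H^n$,
$|y|_q\leq e^{\kappa|u(p)-u(q)|_\infty}|y|_p$.
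\end{lemma}

\begin{proof}
Let $X=\sum_i\xi_i\dr_i$. By (\ref{eq:B}), the singular values of $B(X)$ are the
$|\xi_i|$, so $\|B_\kappa(X)\|\leq\kappa|\xi|_\infty$. The derivative of $|y|^2$
along $X$ is $-4\,w\cdot B_\kappa(X)Y$, which is at most
$2\kappa|\xi|_\infty|y|^2$. We integrate this along the segment from $u(p)$ to
$u(q)$.
\end{proof}

\pg{The deformed immersion.}

Let $F(p)=F_\kappa(p)$ be the element of $V$ whose value at $p$ is $(0,\nu_0)$.
Then $\langle F,F\rangle=-1$. Moreover $D_X(0,\nu_0)=(\kappa X,0)$, so that
$\langle dF,dF\rangle=\kappa^2g$. To each $y=(Y,w)\in V$ we associate the
function
$$ \ell_y:=-\langle F,y\rangle=w\cdot\nu_0~. $$
We will use the following operator on $H^n$, which does not depend on $\kappa$:
$$ L\phi:=\sum_{i=1}^n\hess(\phi)(\dr_i,\dr_i)~. $$

\begin{lemma} \label{lm:L}
For each $y=(Y,w)\in V$, we have $\nabla\ell_y=-\kappa Y$ and
$L\ell_y=\kappa^2\ell_y$. For each half-space $\{h>0\}$, we have $Lh=h$.
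\end{lemma}

\begin{proof}
Since $y$ is parallel, $d\ell_y(X)=-\nu_0\cdot B_\kappa(X)Y=-\kappa g(X,Y)$.
Differentiating again,
$$ \hess(\ell_y)(X,X)=-\kappa g(\nabla_XY,X)=\kappa\,w\cdot B_\kappa(X)X~. $$
By (\ref{eq:nu0}) and (\ref{eq:B}), $\sum_iB_\kappa(\dr_i)\dr_i=S\nu_0=
\kappa\nu_0$, which gives $L\ell_y=\kappa^2\ell_y$. Finally
$Lh=h\sum_ix_i^2=h$.
\end{proof}

\section{A positivity result}

We set $G(p,q):=-\langle F(p),F(q)\rangle$, so that $G(p,p)=1$.

\begin{prop} \label{pr:positivity}
For all $p,q\in H^n$, $G(p,q)\geq\cosh(\kappa\,d(p,q))$.
\end{prop}

\pg{The submanifold is a graph.}

We first show that $G(p,q)>1$ when $q\neq p$. Evaluation at $p$ splits $V$ as
$V_+\oplus V_-$, with $V_+=T_pH^n$ and $V_-=\R^n$, both endowed with their
Euclidean norms. Write $F=F_++F_-$. Then $|F_-|^2=1+|F_+|^2$, so
$\Pi:=(F_+,|F_-|)$ takes its values in the hyperboloid of $V_+\times\R$. The
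pull-back by $\Pi$ of the hyperbolic metric is
$$ |dF_+|^2-(d|F_-|)^2\geq|dF_+|^2-|dF_-|^2=\kappa^2g~. $$
It is therefore a complete Riemannian metric. So $\Pi$ is a covering map, hence
a diffeomorphism.

Consider the preimage under $\Pi$ of the geodesic from $\Pi(p)=(0,1)$ to
$\Pi(q)$, parametrized by the arclength $t\in[0,t_1]$ of this geodesic. Along
it, $F_+=\sinh(t)\,\omega$ for a constant unit vector $\omega$, and
$F_-=\cosh(t)\,\sigma(t)$ for a unit vector $\sigma(t)$, with $\sigma(0)=\nu_0$.
Since the curve is space-like,
$$ 0<\langle F',F'\rangle=1-\cosh^2(t)\,|\sigma'(t)|^2~. $$
So the angle between $\sigma(0)$ and $\sigma(t_1)$ is less than
$\int_0^{t_1}dt/\cosh t=\arccos(1/\cosh t_1)$, and
$$ G(p,q)=\cosh(t_1)\,\sigma(0)\cdot\sigma(t_1)>1~. $$

\pg{Proof of Proposition \ref{pr:positivity}.}

Let $y=(Y,w)$ be the parallel section $F(p)$, so that $\ell_y=G(p,\cdot)$. Since
$\langle y,y\rangle=-1$, Lemma \ref{lm:L} gives
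$$ |\nabla\ell_y|^2=\kappa^2(|w|^2-1)\geq\kappa^2(\ell_y^2-1)~. $$
By the previous paragraph, $\rho:=\mathrm{argcosh}(\ell_y)$ is smooth and
positive on $H^n\setminus\{p\}$, where it satisfies $|\nabla\rho|\geq\kappa$.
The maximal integral curve of $-\nabla\rho/|\nabla\rho|$ starting from $q\neq p$
thus has length at most $\rho(q)/\kappa$. It converges to a point of $H^n$, and
by maximality this point is $p$. So $\kappa\,d(p,q)\leq\rho(q)$. \qed

\section{Light-like polytopes}

In this section we prove Theorem B. Suppose that $F(H^n)$ is contained in the
cone of a crown. We rename its elements $v_1,\cdots,v_{2n}$, we call $j^*$ the
index such that $\langle v_j,v_{j^*}\rangle=-1$, and we set
$\ell_j:=\ell_{v_j}$. Then $F=\sum_j\ell_jv_{j^*}$, so the assumption means that
all the $\ell_j$ are non-negative. Moreover
\begin{equation} \label{eq:G}
G(p,q)=\sum_{j=1}^{2n}\ell_j(p)\,\ell_{j^*}(q)~.
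\end{equation}
Taking $p=q$ shows that $\ell_j\ell_{j^*}\leq1$ everywhere.

Let $\Phi:=\sum_j\ell_j$. By (\ref{eq:G}) and Proposition \ref{pr:positivity},
$\Phi(p)\Phi(q)\geq\cosh(\kappa\,d(p,q))$. So $\Phi$ is positive, and its
sublevel sets are compact.

\pg{The growth of linear functions.}

The first lemma replaces (\ref{eq:step}). We set $\theta:=1/(2\kappa^2)$.

\begin{lemma} \label{lm:climb}
For each half-space $\{h>0\}$ there is a constant $C$ such that, for all large
$R$, some point $p$ satisfies $\Phi(p)=e^R$, $h(p)>0$ and
$\log h(p)\geq\theta R-C$.
\end{lemma}

\begin{proof}
Let $\psi:=\Phi^\theta$. Since $0<\theta<1$, Lemma \ref{lm:L} gives
$$ L\psi=\theta\Phi^{\theta-1}L\Phi+\theta(\theta-1)\Phi^{\theta-2}
\sum_i(\dr_i\Phi)^2\leq\frac{\psi}{2}~. $$
If $h/\psi$ had a local maximum with value $\mu>0$, then $h-\mu\psi$ would have
a local maximum with value $0$ at the same point, where
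$$ 0\geq L(h-\mu\psi)\geq h-\frac{\mu\psi}{2}=\frac{\mu\psi}{2}>0~. $$
So there is no such local maximum.

Choose $q$ with $h(q)=1$, and let $R\geq\log\Phi(q)$. The maximum of $h/\psi$ on
the compact set $\{\Phi\leq e^R\}$ is at least $1/\psi(q)$. It is therefore
attained at a point $p$ where $\Phi(p)=e^R$, and $h(p)\geq e^{\theta R}/\psi(q)$.
\end{proof}

\pg{Logarithmic coordinates.}

The second lemma provides a substitute for the lattice $\Lambda$. For $R>0$, we
define a map $z:\{\Phi\leq e^R\}\rightarrow[-R,R]^{2n}$ by
$$ z_j:=\log\max(\ell_j,e^{-R})~. $$

\begin{lemma} \label{lm:coordinates}
If $\Phi(p)\leq e^R$ and $\Phi(q)\leq e^R$, then
$\kappa\,d(p,q)\leq|z(p)-z(q)|_\infty+\log(4n)$.
\end{lemma}

\begin{proof}
Let $\delta:=|z(p)-z(q)|_\infty$. For each $j$,
$$ \ell_j(p)\,\ell_{j^*}(q)\leq e^{\delta}\max(\ell_j(q),e^{-R})\,\ell_{j^*}(q)
\leq e^{\delta}~, $$
because $\ell_j(q)\ell_{j^*}(q)\leq1$ and $\ell_{j^*}(q)\leq e^R$. So
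$G(p,q)\leq2ne^\delta$ by (\ref{eq:G}), whereas
$G(p,q)\geq e^{\kappa d(p,q)}/2$ by Proposition \ref{pr:positivity}.
\end{proof}

\pg{Proof of Theorem B.}

Let $m$ be an integer with $m\geq4\kappa$, and choose $m^{2n}+1$ pairwise
disjoint half-spaces in $H^n$. For large $R$, Lemma \ref{lm:climb} gives a point
$p_k$ in each of them, with $\Phi(p_k)=e^R$. By (\ref{eq:separation}),
$$ \kappa\,d(p_j,p_k)\geq2\kappa\theta R-O(1)=\frac{R}{\kappa}-O(1)
\qquad(j\neq k)~. $$
Divide $[-R,R]^{2n}$ into $m^{2n}$ cubes of side $2R/m\leq R/(2\kappa)$. Two of
the points $z(p_k)$ lie in the same cube. For this pair, Lemma
\ref{lm:coordinates} gives $\kappa\,d(p_j,p_k)\leq R/(2\kappa)+\log(4n)$, a
contradiction when $R$ is large. \qed

\section{Tame lines of curvature}

Here we attach a vector of $V$ to each end of a tame line. Let
$\gamma:\R\rightarrow H^n$ be a tame line of the $i$-th family, and let $r$ be
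as in Definition \ref{df:tame}. We write $e,\nu,x$ for the values of
$e_i,\nu_i,x_i$ along $\gamma$, and $|y|_s$ for $|y|_{\gamma(s)}$.

\begin{prop} \label{pr:ends}
Suppose that $\kappa\geq100+2/r$. There are isotropic vectors $v^+,v^-\in V$ and
a constant $C$ such that:
\begin{enumerate}
\item $\ell_{v^+}\geq0$ and $\ell_{v^-}\geq0$ on all of $H^n$.
\item $|v^+|_s\leq Ce^{-0.9\kappa s}$ and $|v^-|_{-s}\leq Ce^{-0.9\kappa s}$ for
all $s\geq0$.
\item $\langle v^+,v^-\rangle=-1$.
\end{enumerate}
\end{prop}

\pg{The equation along a line.}

We trivialize $TH^n$ along $\gamma$ by parallel transport. By (\ref{eq:B}), an
element $y=(Y,w)$ of $V$ satisfies
\begin{equation} \label{eq:ode}
Y'=-(w\cdot S\nu)\,e~,\qquad w'=-g(e,Y)\,S\nu~.
\end{equation}
Let $\bar e(s)$ and $\bar\nu(s)$ be the unit vectors in the directions of the
averages of $e$ and $\nu$ over $[s-r,s+r]$. These averages are within $1/100$ of
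$e(s)$ and $\nu(s)$, and their derivatives have norm at most $1/(100r)$. So
$$ |\bar e-e|\leq\frac1{50}~,\quad|\bar\nu-\nu|\leq\frac1{50}~,\quad
|\bar e'|\leq\frac1{50r}~,\quad|\bar\nu'|\leq\frac1{50r}~. $$
Complete $\bar e(0)$ to an orthonormal basis, and move each basis vector $\xi$
by $\xi'=g(\xi,\bar e)\bar e'-g(\xi,\bar e')\bar e$. This gives an orthonormal
frame with first vector $\bar e$, which rotates at speed $|\bar e'|$. We do the
same in $\R^n$ with $\bar\nu$. In these frames $y$ has orthonormal coordinates
$(a,b,c)$, where
$$ a:=\frac{g(Y,\bar e)-w\cdot\bar\nu}{\sqrt2}~,\qquad
b:=\frac{g(Y,\bar e)+w\cdot\bar\nu}{\sqrt2}~, $$
and $c\in\R^{2n-2}$ collects the other components. Equation (\ref{eq:ode})
becomes
\begin{equation} \label{eq:abc}
(a,b,c)'=\kappa\,(a,-b,0)+\kappa\,E(s)(a,b,c)~,\qquad\|E(s)\|\leq\frac1{20}~.
\end{equation}
Indeed, the first term is what one gets if $e$ and $S\nu$ are replaced by
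$\bar e$ and $\kappa\bar\nu$ and if the rotation of the frames is ignored. Since
$|S\nu-\kappa\nu|\leq1$, the replacement changes the operator by at most
$\kappa/25+1$, and the rotation contributes at most $1/(50r)$. The sum is at
most $\kappa/20$ by the choice of $\kappa$.

\pg{Invariant cones.}

Consider the two closed cones
$$ K_a:=\left\{|a|\geq2\sqrt{b^2+|c|^2}\right\}~,\qquad
K_b:=\left\{|b|\geq2\sqrt{a^2+|c|^2}\right\}~. $$

\begin{lemma} \label{lm:cones}
Let $y$ be a non-zero solution of (\ref{eq:abc}).
\begin{enumerate}
\item If $y(s_0)\in K_a$, then for all $s\geq s_0$ we have $y(s)\in K_a$ and
$(\log|a|)'(s)\geq0.94\,\kappa$.
\item If $y(s)\notin K_a$, then $(\log|y|)'(s)\leq0.85\,\kappa$.
\end{enumerate}
The same statements hold with $K_b$ and $b$ when the direction of $s$ is
reversed.
\end{lemma}

\begin{proof}
In $K_a$ we have $|y|\leq\frac{\sqrt5}{2}|a|$, so that
$(\log|a|)'\geq\kappa(1-\sqrt5/40)\geq0.94\,\kappa$. On the boundary of $K_a$,
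the quantity $\varrho:=\sqrt{b^2+|c|^2}$ is equal to $|y|/\sqrt5$, so that
$(\log\varrho)'\leq\kappa\sqrt5/20<0.94\,\kappa$. Thus $|a|/\varrho$ is strictly
increasing on the boundary, and $y$ cannot leave $K_a$. Outside $K_a$ we have
$a^2\leq\frac45|y|^2$, and $(\log|y|)'\leq\kappa(\frac45+\frac1{20})$. Reversing
$s$ exchanges the roles of $a$ and $b$ in (\ref{eq:abc}).
\end{proof}

\pg{The ends of a tame line.}

The next lemma shows that $F$ itself grows almost at the largest possible rate
along $\gamma$. This is where the infinite length of $\gamma$ is used.

\begin{lemma} \label{lm:growth}
There is a sequence $s_k\rightarrow+\infty$ such that
$|F(\gamma(s_k))|_0\geq e^{0.9\kappa s_k}$.
\end{lemma}

\begin{proof}
Let $y\in V$ have coordinates $(1,0,0)$ at $s=0$. By Lemma \ref{lm:cones}, for
$s\geq0$ it stays in $K_a$, and $a(s)\geq e^{0.94\kappa s}$. Therefore
$$ g(e,Y)\geq\frac{a+b}{\sqrt2}-\frac{|y|}{50}\geq
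\left(\frac1{2\sqrt2}-\frac{\sqrt5}{100}\right)a\geq\frac a4~. $$
Since $\gamma'=xe$, Lemma \ref{lm:L} gives
$$ \frac{d}{ds}\,\ell_y(\gamma(s))=-\kappa\,x\,g(e,Y)\leq
-\frac\kappa4\,x(s)\,e^{0.94\kappa s}\qquad(s\geq0)~. $$
As $u$ is a diffeomorphism, $\gamma(s)$ leaves every compact set as
$s\rightarrow+\infty$. So its length $\int_0^\infty x\,ds$ is infinite, and there
are infinitely many integers $j$ such that $\int_j^{j+1}x\,ds\geq j^{-2}$. For
those $j$, when they are large enough,
$$ |\ell_y(\gamma(j+1))|\geq\frac{\kappa\,e^{0.94\kappa j}}{4j^2}-
|\ell_y(\gamma(0))|\geq e^{0.9\kappa(j+1)}~. $$
Since $|y|_0=1$, we have $|\ell_y(p)|\leq|F(p)|_0$ for all $p$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ends}]
Let $y_k:=F(\gamma(s_k))\in V$. Then $|y_k|_{s_k}=1$, while
$|y_k|_0\geq e^{0.9\kappa s_k}$.

We claim that $y_k(s)\in K_b$ for some $s\in[s_k/4,s_k]$. Otherwise we could
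apply the second point of Lemma \ref{lm:cones} backwards on this interval, and
then Lemma \ref{lm:lipschitz} on $[0,s_k/4]$, to obtain
$$ \log|y_k|_0\leq\left(\frac34\times0.85+\frac14\right)\kappa s_k
<0.9\,\kappa s_k~. $$
So the claim holds, and by the first point of Lemma \ref{lm:cones},
$y_k(s)\in K_b$ for all $s\in[0,s_k/4]$.

After taking a subsequence, $y_k/|y_k|_0$ converges to a non-zero vector $v^+$.
It is isotropic, because $\langle y_k,y_k\rangle=-1$ and
$|y_k|_0\rightarrow\infty$. By Proposition \ref{pr:positivity} the functions
$\ell_{y_k}$ are positive on $H^n$, so $\ell_{v^+}\geq0$. Moreover
$v^+(s)\in K_b$ for all $s\geq0$, and Lemma \ref{lm:cones} gives
$$ |v^+|_s\leq\frac{\sqrt5}{2}\,|b(s)|\leq
\frac{\sqrt5}{2}\,e^{-0.94\kappa s}|b(0)|~. $$

Replacing $s$ by $-s$ and $e$ by $-e$ leaves (\ref{eq:ode}) unchanged and
exchanges $K_a$ with $K_b$. So the same construction at the other end of
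$\gamma$ gives an isotropic vector $v^-\neq0$ which satisfies the first two
points, with $v^-(0)\in K_a$.

Let $(a_\pm,b_\pm,c_\pm)$ be the coordinates of $v^\pm$ at $s=0$. The product
$\langle v^+,v^-\rangle$ is the sum of $b_+a_-+a_+b_-$ and of a term bounded in
absolute value by $|c_+||c_-|$. Since $v^+(0)\in K_b$ and $v^-(0)\in K_a$, the
Cauchy--Schwarz inequality gives
$$ |a_+b_-|+|c_+||c_-|\leq\frac14\,|b_+a_-|~, $$
and $b_+a_-\neq0$. So $\langle v^+,v^-\rangle\neq0$. It is also non-positive, by
Proposition \ref{pr:positivity}, because $v^+$ and $v^-$ are limits of positive
multiples of values of $F$. Multiplying $v^+$ by a positive number gives the
third point.
\end{proof}

\pg{Proof of Theorem A.}

Suppose that, for each $i$, the $i$-th family contains a tame line $\gamma_i$.
Choose $\kappa$ so large that Proposition \ref{pr:ends} applies to all of them,
and let $v_i^\pm$ be the vectors obtained from $\gamma_i$.

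Let $i\neq j$, let $\epsilon,\epsilon'$ be two signs, and set
$p:=\gamma_i(\epsilon s)$ and $q:=\gamma_j(\epsilon's)$, with $s>0$. The two
lines are parallel to different coordinate axes, so
$|u(p)-u(q)|_\infty=s+O(1)$. By Lemma \ref{lm:lipschitz},
$$ |\langle v_i^\epsilon,v_j^{\epsilon'}\rangle|\leq
|v_i^\epsilon|_p\,|v_j^{\epsilon'}|_p\leq
e^{\kappa s+O(1)}\,|v_i^\epsilon|_p\,|v_j^{\epsilon'}|_q\leq
e^{-0.8\kappa s+O(1)}~. $$
The left-hand side does not depend on $s$, so it is zero.

The Gram matrix of the $2n$ vectors $v_i^\pm$ is therefore that of a crown. It
is non-degenerate, so these vectors form a basis of $V$, and
$$ F_\kappa=\sum_{i=1}^n\left(\ell_{v_i^+}\,v_i^-+\ell_{v_i^-}\,v_i^+\right)~. $$
All the coefficients are non-negative by Proposition \ref{pr:ends}. This
contradicts Theorem B. \qed

\pg{Proof of Corollary \ref{cr:axes}.}

For the orthogonal metric $g=\sum_ix_i^2du_i^2$, we have
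$\nabla_{\dr_i}e_j=\beta_{ji}e_i$ when $i\neq j$. By (\ref{eq:B}), the Codazzi
equation is $\nabla_{\dr_i}(\nu_j\otimes e_j)=\nabla_{\dr_j}(\nu_i\otimes e_i)$,
and its component on $e_j$ gives $\dr_i\nu_j=\beta_{ij}\nu_i$. Since both frames
are orthonormal,
$$ \nabla_{\dr_i}e_i=-\sum_{j\neq i}\beta_{ji}e_j~,\qquad
\dr_i\nu_i=-\sum_{j\neq i}\beta_{ij}\nu_j~. $$
Under either hypothesis of the corollary, H\"older's inequality shows that $e_i$
and $\nu_i$ are uniformly continuous along the $i$-th axis. So the axes are
tame, and Theorem A applies. \qed

\pg{What remains open.}

We have not proved Moore's conjecture. By Theorem A, a counterexample would have
a family of lines of curvature such that, on {\it every} line of this family,
$e_i$ or $\nu_i$ turns by a definite angle over arbitrarily short intervals. We
do not know how to exclude this. Theorem C does not give the smooth statement by
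a limiting argument, since its bound tends to infinity as $l\rightarrow0$.

Sections 3 to 5 do not use tameness. So the full conjecture would follow if one
could show, for any isometric immersion and for a single value of $\kappa$, that
$F_\kappa(H^n)$ lies in the cone of a crown.

\end{document}
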